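\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\K{{\mathcal K}}
\def\F{{\mathcal F}}
\def\LL{{\mathbb A}}
\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\d{\,{\rm d}}
\def\l{\langle}
\def\r{\rangle}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[BBM equation with memory and large forces]
{The Benjamin--Bona--Mahony equation\\ with memory and large external forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a bounded interval with Dirichlet boundary conditions, we consider the equation
$$
u_t-u_{txx}+u_x+uu_x-\int_0^\infty g(s)u_{xx}(t-s)\d s=f,
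$$
where the convolution is the only source of dissipation. The global attractor was known to exist
for small time-independent $f$. We remove the smallness condition: every $f\in H^{-1}$ gives rise
to a global attractor of finite fractal dimension. A bounded absorbing set exists, more generally,
for every translation bounded force and every flux bounded from one side, whatever its growth.
The proof rests on a nonlinear observability inequality, whose exponent is optimal for the equation above.
With periodic boundary conditions, a bounded time-dependent force can instead produce unbounded solutions.
The global attractor is also obtained in space dimensions two and three.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\Omega=(0,\ell)$ and $\tau\in\R$. For $t>\tau$, we study the equation
\begin{equation}
\label{BASE}
u_t-u_{txx}+\Phi(u)_x-\int_0^\infty g(s)u_{xx}(t-s)\d s=f(t)
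\end{equation}
for a real function $u=u(x,t)$, subject to
\begin{equation}
\label{BC}
u(0,t)=u(\ell,t)=0.
\end{equation}
The values of $u$ for $t\le\tau$ are prescribed, and the kernel $g$ is nonnegative, convex and summable.
The main example of flux is
\begin{equation}
\label{BBM}
\Phi(u)=u+\tfrac12u^2.
\end{equation}
In this case \eqref{BASE} is the long wave model of Benjamin, Bona and Mahony~\cite{BBM},
driven by a force $f$ and damped by a viscosity of purely hereditary type.

\smallskip
We ask whether such a damping can balance a force of arbitrary size.
To put the question in dynamical terms, we use the history variable of Dafermos~\cite{DAF},
$$\eta^t(s)=\int_0^s u(t-y)\d y,\quad s>0.$$
With $\mu=-g'$, equation \eqref{BASE} turns into
\begin{equation}
\label{SYS}
\begin{cases}
u_t-u_{txx}+\Phi(u)_x-\displaystyle\int_0^\infty\mu(s)\eta_{xx}(s)\d s=f(t),\\
\eta_t=-\eta_s+u.
\end{cases}
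\end{equation}
The energy $E$ is the squared norm of $(u,\eta)$ in the natural phase space.

\smallskip
When the viscosity is instantaneous, absorbing sets come directly from the energy identity,
and the theory of attractors is well developed (see e.g.\ \cite{CKP,WY}).
The model with memory \eqref{BASE}-\eqref{BBM} was studied by Dell'Oro, Mammeri and Pata~\cite{DMP},
who proved exponential decay for $f=0$.
The closest work to ours is that of Dell'Oro, Goubet, Mammeri and Pata~\cite{DGMP}.
They construct the global attractor when $f$ is independent of time and {\it small}.
Large forces are treated by Dell'Oro and Mammeri~\cite{DM}, after adding an instantaneous friction to the equation.
A friction term is likewise present in the study~\cite{DGPT} of the Navier--Stokes--Voigt system with memory.
For \eqref{BASE}-\eqref{BBM} itself, the case of a large force has remained open.
To the best of our knowledge, even the boundedness of the solutions was unknown.

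\smallskip
We settle this problem. For every translation bounded $f$, and every $\Phi$ of class $C^1$
bounded from below or from above, system \eqref{SYS} has a bounded absorbing set (Theorem~\ref{DISS}).
If $f$ is independent of time, there is a global attractor of finite fractal dimension (Theorem~\ref{ATT}).
Neither the size of $f$ nor the growth of $\Phi$ is restricted.

\smallskip
Our estimates can be compared with those used by Chepyzhov, Conti and Pata~\cite{CCP} for the nonautonomous
equation of viscoelasticity, where again only the memory dissipates.
They derive a whole family of inequalities
$$
\frac{{\rm d}}{{\rm d}t}\Lambda_\nu+\nu\Lambda_\nu\le c\nu^2\Lambda_\nu^\beta+\text{forcing terms},
$$
where $\Lambda_\nu$ is comparable with the energy and $\nu>0$ is a free small parameter.
The Gronwall-type lemma of~\cite{PAT} (see also~\cite{GPZ}) then adapts $\nu$ to the size of the solution.
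The resulting dissipation is of order $E^{2-\beta}$, and it exceeds the work $E^{1/2}$ of a bounded force if $\beta<\frac32$.
For the flux \eqref{BBM}, however, the usual multipliers give $\beta=2$.
The dissipation so obtained stays bounded as $E\to\infty$, and can only balance a small force.

We also have a free parameter, but estimate the coefficient of $\nu^2$ in a different way.
If $\Phi\ge0$, the slope $u_x$ satisfies a one-sided differential inequality at almost every point of $\Omega$.
On a time interval of unit length, this leads to
$$\nu E\le c\Sigma+c\nu^2M^2,\quad\forall\nu\in(0,1].$$
Here $\Sigma$ measures the memory and the force, while $M$ is a space-time integral of $\Phi(u)$.
A large $M$ pushes the slope in a fixed direction near the boundary, where $u$ is pinned,
and the memory records this drift. As in~\cite{CCP}, the uniform bound is then reached by feeding an estimate back into itself,
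and it controls $M$ by $\Sigma$ alone. For \eqref{BBM} we end up with
$$E^{6/7}\le c(1+\Sigma),$$
which corresponds to $\beta=\frac87$, and we show that this exponent cannot be improved.
For a flux of arbitrary growth we find $\beta=\frac43$, still below the threshold $\frac32$.

\begin{remark}
Several auxiliary tools are classical. Writing an equation for the slope by means of a positive Green function
is familiar from wave breaking for the Camassa--Holm equation~\cite{CE}.
The iteration over nested intervals is that of Giaquinta and Giusti~\cite{GG},
and the use of difference inequalities for the energy goes back to Nakao~\cite{NAK}.
Once dissipativity is known, the attractor is constructed along standard lines,
with a dimension estimate of quasi-stability type~\cite{CL}.
\end{remark}

\subsection*{Plan of the paper}
Notation and hypotheses are fixed in \S\ref{SNot} and \S\ref{SGen}, and the solutions are defined in \S\ref{SDyn}.
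In \S\ref{SDis} we deduce dissipativity from an observability inequality, which is proved in \S\ref{SObs}.
The global attractor is the subject of \S\ref{SAtt}.
The two examples in \S\ref{SOpt} concern the optimality of the exponent and the role of the boundary conditions.
Finally, \S\ref{SHigh} deals with space dimensions two and three.

\section{Notation}
\label{SNot}

\subsection*{General agreement}
The letter $c$ denotes a positive constant, which may change from line to line and depends only on $\Omega$, $\mu$ and $\Phi$.
Constants that may also depend on $f$ are called $C$.

\smallskip
We write $\l\cdot,\cdot\r$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\Omega)$,
and use the former for dualities as well. The space $V=H_0^1(\Omega)$ carries the inner product
$$\l u,v\r_1=\l u,v\r+\l u_x,v_x\r,$$
with norm $\|\cdot\|_1$, and $\|\cdot\|_{-1}$ is the dual norm on $H^{-1}(\Omega)$.
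Let $A=-\partial_{xx}$ with Dirichlet conditions. Then $B=I+A$ is an isometry of $V$ onto $H^{-1}(\Omega)$.
The memory space is
$$\M=L^2_\mu(\R^+;V),\qquad\|\eta\|_\M^2=\int_0^\infty\mu(s)\|\eta_x(s)\|^2\d s,$$
and $T=-\partial_s$ is the generator of the right translations on $\M$.
The phase space is
$$\H=V\times\M,\qquad\|(u,\eta)\|_\H^2=\|u\|_1^2+\|\eta\|_\M^2.$$
We also set $\H^1=D(A)\times L^2_\mu(\R^+;D(A))$, where $D(A)=H^2(\Omega)\cap V$.

\section{General Assumptions}
\label{SGen}

\subsection{Assumptions on the flux}
Let $\Phi\in C^1(\R)$ be bounded from below or from above.
The reflection $x\mapsto\ell-x$ changes $\Phi$ into $-\Phi$, and additive constants do not affect the equation.
Hence we may and do suppose that
\begin{equation}
\label{pos}
\Phi\ge0.
\end{equation}
In order to state quantitative bounds, we fix $r\in(1,\infty]$ such that
\begin{equation}
\label{growth}
\Phi(y)\le c(1+|y|^r).
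\end{equation}
For $r=\infty$ this condition is understood to be void, so that it entails no restriction. We put
$$\gamma=\frac1r\in[0,1),\qquad\alpha=\frac{2-2\gamma}{3+\gamma}\in\Big(0,\frac23\Big].$$
For \eqref{BBM} we have $r=2$ and $\alpha=\frac27$.
The generalized convective terms $u_x+u^pu_x$, with $p$ any odd positive integer, are also included.

\subsection{Assumptions on the external force}
Let $f\in L^1_{\rm loc}(\R;H^{-1}(\Omega))$, with
$$\|f\|_{\rm tb}:=\sup_{t\in\R}\int_t^{t+1}\|f(y)\|_{-1}\d y<\infty.$$
We write $f=F_x$, where $F(t)\in L^2(\Omega)$ has zero mean. Then $\|F\|\le c\|f\|_{-1}$.

\subsection{Assumptions on the memory kernel}
Let $\mu\not\equiv0$ be nonnegative, summable and locally absolutely continuous on $\R^+$, and let
\begin{equation}
\label{mu}
\mu'(s)+\delta\mu(s)\le0
\end{equation}
almost everywhere, for some $\delta>0$. This is the usual condition, adopted also in~\cite{CCP}.
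It allows $\mu$ to be unbounded near zero.

\section{The Dynamical Process}
\label{SDyn}

\noindent
For $z=(u,\eta)\in\H$, define
$$w=\int_0^\infty\mu(s)\eta(s)\d s,\qquad\LL z=(-B^{-1}Aw,\,T\eta+u).$$
Problem \eqref{BC}, \eqref{SYS} takes the form
\begin{equation}
\label{ODE}
z_t=\LL z+(\F(u,t),0),\qquad\F(u,t)=B^{-1}\big[f(t)-\Phi(u)_x\big].
\end{equation}
The operator $\LL$ is the sum of $z\mapsto(0,T\eta)$ and of a bounded skew-adjoint operator.
So it generates a strongly continuous semigroup $\e^{t\LL}$, and \eqref{mu} gives
$2\l\LL z,z\r_\H\le-\delta\|\eta\|_\M^2$ on its domain.
Since $V\subset L^\infty(\Omega)$, the map $\F(\cdot,t):V\to V$ is Lipschitz on bounded sets, uniformly in $t$.
Therefore, each $z_\tau\in\H$ originates a unique local mild solution $z(t)=(u(t),\eta^t)$,
which depends continuously on $z_\tau$. Let
$$E(t)=\|z(t)\|_\H^2.$$
Approximating $z$ by classical solutions of linear inhomogeneous problems, and using $\l\Phi(u)_x,u\r=0$,
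we get for $b\ge a\ge\tau$
\begin{equation}
\label{EN}
E(b)+\delta\int_a^b\|\eta^t\|_\M^2\d t\le E(a)+2\int_a^b\l f,u\r\d t.
\end{equation}
In particular,
\begin{equation}
\label{EN2}
\|z(b)\|_\H\le\|z(a)\|_\H+\int_a^b\|f\|_{-1}\d t.
\end{equation}
The solutions are thus global, and define a process $S(t,\tau)z_\tau=z(t)$ on $\H$.
Note that $u\in W^{1,1}_{\rm loc}([\tau,\infty);V)$, and the first equation of \eqref{SYS}
holds in $H^{-1}(\Omega)$ for almost every $t$.

\smallskip
The memory controls the time averages of $u$ in the following sense.

\begin{lemma}
\label{LW}
There are $W,W_0\in V$, depending linearly on $\eta\in\M$, such that
\begin{equation}
\label{W1}
\|W\|_1+\|W_0\|_1+\|w\|_1\le c\|\eta\|_\M,
\end{equation}
and along every solution
\begin{equation}
\label{W2}
u=W_t+W_0.
\end{equation}
\end{lemma}

\begin{proof}
Pick $s_0>0$ with $\mu(s_0)>0$, and $\psi\in C_c^\infty(0,s_0)$ of unit integral. Set
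$$W=\int_0^{s_0}\psi(s)\eta(s)\d s,\qquad W_0=-\int_0^{s_0}\psi'(s)\eta(s)\d s.$$
Then \eqref{W1} holds because $\mu$ is summable and $\mu\ge\mu(s_0)$ on $(0,s_0)$.
The second equation of \eqref{SYS} is valid in the sense of distributions, and testing it with $\psi$ gives \eqref{W2}.
\end{proof}

\section{Dissipativity}
\label{SDis}

\subsection{Statement of the result}
Our main estimate is the following.

\begin{theorem}
\label{DISS}
There is $\omega>0$, independent of $f$, such that
$$
\|S(t,\tau)z_\tau\|_\H\le\Big[\|z_\tau\|_\H^\alpha-\omega\lfloor t-\tau\rfloor\Big]_+^{1/\alpha}
+c\big(1+\|f\|_{\rm tb}\big)^{1/(1-\alpha)}
$$
for all $t\ge\tau$ and all $z_\tau\in\H$.
\end{theorem}

Here $[\,\cdot\,]_+$ and $\lfloor\cdot\rfloor$ are the positive part and the integer part.

\begin{corollary}
A ball of $\H$ is absorbing for $S(t,\tau)$, uniformly in $\tau\in\R$.
For the flux \eqref{BBM}, its radius is $c(1+\|f\|_{\rm tb})^{7/5}$,
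and data of norm at most $R$ are absorbed within a time $1+cR^{2/7}$.
\end{corollary}

Inequality \eqref{EN} displays only the dissipation of $\eta$.
The theorem depends on a lower bound for this quantity in terms of the full energy.

\begin{theorem}
\label{OBS}
Every solution satisfies, for all $t\ge\tau$,
$$
\|z(t+1)\|_\H^{2-\alpha}\le c\bigg[1+\int_t^{t+1}\|\eta^y\|_\M^2\d y
+\bigg(\int_t^{t+1}\|f(y)\|_{-1}\d y\bigg)^2\bigg].
$$
\end{theorem}

We postpone its proof to \S\ref{SObs}.

\subsection{Proof of Theorem \ref{DISS}}
Let $N=\|f\|_{\rm tb}$ and $y_j=\|z(\tau+j)\|_\H$. By \eqref{EN}-\eqref{EN2},
$$y_{j+1}^2+\delta\int_{\tau+j}^{\tau+j+1}\|\eta^t\|_\M^2\d t\le y_j^2+2N(y_j+N).$$
Theorem~\ref{OBS} then provides $\varkappa\in(0,\frac16]$ and $c_1\ge1$, independent of $f$, such that
$$y_{j+1}^2\big(1+6\varkappa y_{j+1}^{-\alpha}\big)\le\big(y_j+c_1(1+N)\big)^2$$
whenever $y_{j+1}>0$. Define $R_0\ge1$ by $\varkappa R_0^{1-\alpha}=c_1(1+N)$, which is possible because $\alpha<1$.
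Suppose that $y_{j+1}>R_0$. Since $\sqrt{1+x}\ge1+x/3$ on $[0,1]$,
$$y_{j+1}+2\varkappa y_{j+1}^{1-\alpha}\le y_j+\varkappa R_0^{1-\alpha},
\qquad\text{whence}\qquad
y_{j+1}\big(1+\varkappa y_{j+1}^{-\alpha}\big)\le y_j.$$
As $(1+x)^\alpha\ge1+\alpha x/2$ on $[0,1]$, it follows that $y_{j+1}^\alpha\le y_j^\alpha-\omega$,
where $\omega=\alpha\varkappa/2$. Thus, in all cases,
$$y_{j+1}^\alpha\le\max\{y_j^\alpha-\omega,\,R_0^\alpha\}.$$
By induction, $y_j^\alpha\le\max\{y_0^\alpha-\omega j,\,R_0^\alpha\}$.
It remains to note that $\|z(t)\|_\H\le y_j+N$ for $j=\lfloor t-\tau\rfloor$, by \eqref{EN2}.
\qed

\section{The Observability Inequality}
\label{SObs}

\noindent
After a translation, it suffices to prove Theorem~\ref{OBS} on the time interval $[0,1]$. We set
$$
\Sigma=\int_0^1\|\eta^t\|_\M^2\d t+\bigg(\int_0^1\|f\|_{-1}\d t\bigg)^2
$$
and, for $a\in[0,\frac14]$,
$$m(t)=\int_\Omega\Phi(u(x,t))\d x\ge0,\qquad M(a)=\int_a^{1-a}m(t)\d t.$$

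\subsection{The equation for the slope}
Let $G$ be the inverse of $I-\partial_{xx}$ with {\it Neumann} conditions.
It is a bounded operator on $L^2(\Omega)$, with kernel
$$\frac{\cosh(\min\{x,y\})\cosh(\ell-\max\{x,y\})}{\sinh\ell}.$$
This kernel lies between two positive constants. Hence, by \eqref{pos}, the function $P=G\Phi(u)$ satisfies
\begin{equation}
\label{P}
\frac1c\,m(t)\le P(x,t)\le c\,m(t).
\end{equation}
The first equation of \eqref{SYS} reads $Bu_t=-\Psi_x$, where $\Psi=\Phi(u)-w_x-F\in L^2(\Omega)$.
Now $(G\Psi)_x$ belongs to $V$, and $B(G\Psi)_x=\Psi_x$. It follows that $u_t=-(G\Psi)_x$, so that $u_{xt}=\Psi-G\Psi$.
In other words, the slope $q=u_x$ solves
\begin{equation}
\label{slope}
q_t=\Phi(u)-P+h,\qquad h=(G-I)(w_x+F).
\end{equation}
Moreover, by \eqref{W2},
\begin{equation}
\label{Q}
q=Q_t+Q_0,\qquad Q=\partial_xW,\quad Q_0=\partial_xW_0.
\end{equation}
We collect the terms under control in the function $k=|Q|+|Q_0|+|h|$. From \eqref{W1},
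\begin{equation}
\label{k}
\int_0^1\|k(t)\|\d t\le c\sqrt\Sigma.
\end{equation}

\begin{lemma}
\label{POINT}
Let $\sigma>0$ and $[t-\sigma,t+\sigma]\subset[0,1]$. Then, for almost every $x\in\Omega$,
$$|q(x,t)|\le c\int_{t-\sigma}^{t+\sigma}m(y)\d y+\frac c{\sigma^2}\int_{t-\sigma}^{t+\sigma}k(x,y)\d y.$$
\end{lemma}

\begin{proof}
Dropping $\Phi(u)\ge0$ from \eqref{slope} and using \eqref{P}, we have $q_t\ge-cm-k$.
Thus, for $y\in(t,t+\sigma)$,
$$q(t)\le q(y)+\int_t^{t+\sigma}(cm+k).$$
We integrate in $y$ against a nonnegative $\chi\in C_c^\infty(t,t+\sigma)$ of unit integral,
with $\chi\le c/\sigma$ and $|\chi'|\le c/\sigma^2$. By \eqref{Q},
$$\bigg|\int\chi q\d y\bigg|=\bigg|\int(\chi Q_0-\chi'Q)\d y\bigg|\le\frac c{\sigma^2}\int_t^{t+\sigma}k\d y.$$
This bounds $q(t)$ from above. For $y\in(t-\sigma,t)$ we have instead
$$q(t)\ge q(y)-\int_{t-\sigma}^t(cm+k),$$
and the same averaging gives the bound from below.
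\end{proof}

\subsection{A family of inequalities}
The width $\sigma$ plays the role of the free parameter.

\begin{lemma}
\label{FAM}
For every $\nu\in(0,1]$,
$$\nu E(1)\le c\Sigma+c\nu^2M(\tfrac14)^2.$$
\end{lemma}

\begin{proof}
We apply Lemma~\ref{POINT} with $\sigma=\sqrt\nu/8$, take the norm in $L^2(\Omega)$,
and integrate over $t\in[\frac38,\frac58]$. The Fubini theorem and \eqref{k} yield
$$\int_{3/8}^{5/8}\|q(t)\|\d t\le c\sigma M(\tfrac14)+\frac c\sigma\sqrt\Sigma.$$
By \eqref{EN2} and the Poincar\'e inequality,
$$\sqrt{E(1)}\le c\|q(t)\|+\|\eta^t\|_\M+\sqrt\Sigma,\quad\forall t\in[0,1].$$
Integrating over the same interval, we obtain
$\sqrt{E(1)}\le c\sqrt\nu\,M(\frac14)+c\sqrt{\Sigma/\nu}$.
\end{proof}

\subsection{The bound on the flux}
The next lemma exploits the vanishing of $u$ at the boundary.
The energy does not appear in its conclusion.

\begin{lemma}
\label{FLUX}
We have
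$$M(\tfrac14)\le c(1+\Sigma)^{1/(1+\gamma)}.$$
\end{lemma}

\begin{proof}
Let $0\le b<a\le\frac14$, and put
$$\sigma=\frac{a-b}2,\qquad J=(b+\sigma,1-b-\sigma),\qquad Z=\frac{\sqrt{1+\Sigma}}{\sigma^2}\ge1.$$
By \eqref{k}, the function $K(x)=\sigma^{-2}\int_0^1k(x,t)\d t$ satisfies $\|K\|\le cZ$.
Let $d\in(0,\ell]$ be a length to be chosen.

\subsection*{Step I}
For $t\in J$, Lemma~\ref{POINT} gives $|q(x,t)|\le cM(b)+cK(x)$.
Since $u(0,t)=0$, an integration in $x$ shows that
\begin{equation}
\label{layer}
|u(x,t)|\le c\,dM(b)+c\sqrt d\,Z,\quad\forall(x,t)\in(0,d)\times J.
\end{equation}

\subsection*{Step II}
Take $\chi\in C_c^\infty(J)$ with values in $[0,1]$, equal to $1$ on $[a,1-a]$,
and such that $|\chi'|+|\chi''|\le c/\sigma^2$. From \eqref{slope}-\eqref{Q}, for almost every $x$,
$$\int\chi P\d t=\int\chi\Phi(u)\d t+\int\big(\chi h+\chi'Q_0-\chi''Q\big)\d t.$$
The lower bound in \eqref{P} therefore implies
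$$M(a)\le c\int_J\Phi(u(x,t))\d t+cK(x).$$
The left-hand side is independent of $x$. Averaging over $(0,d)$, we find
\begin{equation}
\label{mean}
M(a)\le c\sup_{(0,d)\times J}\Phi(u)+\frac{cZ}{\sqrt d}.
\end{equation}

\subsection*{Step III}
For $0<\eps\le\min\{1,\ell\}$, we choose
$$X=M(b)+(Z/\eps)^{2/(1+\gamma)}\ge1,\qquad d=\eps X^{\gamma-1}\le\ell.$$
Since $M(b)\le X$ and $Z\le\eps X^{(1+\gamma)/2}$,
$$dM(b)+\sqrt d\,Z\le2\eps X^\gamma,\qquad\frac Z{\sqrt d}\le\sqrt\eps\,X.$$
Hence $|u|\le c\eps X^\gamma$ on $(0,d)\times J$, by \eqref{layer}.
The supremum in \eqref{mean} is then at most $c+c\eps X$.
This follows from \eqref{growth} if $\gamma>0$, and from the continuity of $\Phi$ if $\gamma=0$. Thus
$$M(a)\le c+c\sqrt\eps\,X,$$
with $c$ independent of $\eps$. Fixing $\eps$ so small that $c\sqrt\eps\le\frac1{32}$, we arrive at
\begin{equation}
\label{rec}
M(a)\le\frac1{32}M(b)+\frac c{(a-b)^4}(1+\Sigma)^{1/(1+\gamma)}.
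\end{equation}

\subsection*{Step IV}
Let $a_j=2^{-j-2}$. Using \eqref{rec} with $(a,b)=(a_i,a_{i+1})$ for $i=0,\dots,j-1$, we get
$$M(\tfrac14)\le32^{-j}M(a_j)+c(1+\Sigma)^{1/(1+\gamma)}\sum_{i=0}^{j-1}\Big(\frac{16}{32}\Big)^i.$$
As $m$ is continuous on $[0,1]$, we know that $M(a_j)\le M(0)<\infty$. We conclude by letting $j\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{OBS}}
By Lemmas~\ref{FAM} and~\ref{FLUX},
$$E(1)\le\frac c\nu(1+\Sigma)+c\nu(1+\Sigma)^{2/(1+\gamma)},\quad\forall\nu\in(0,1].$$
The value $\nu=(1+\Sigma)^{\frac12-\frac1{1+\gamma}}$ is admissible, and gives
$$E(1)\le c(1+\Sigma)^{\frac12+\frac1{1+\gamma}}=c(1+\Sigma)^{\frac2{2-\alpha}}.$$
This is the required inequality.
\qed

\section{The Global Attractor}
\label{SAtt}

\subsection{Statement of the result}
In this section $f$ is independent of time, so that $S(t)=S(t,0)$ is a semigroup.
Its {\it global attractor} is a compact set $\A\subset\H$ which satisfies $S(t)\A=\A$ for all $t\ge0$
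and attracts every bounded set in the Hausdorff semidistance.

\begin{theorem}
\label{ATT}
For every $f\in H^{-1}(\Omega)$, the semigroup $S(t)$ has a global attractor $\A$.
The fractal dimension of $\A$ in $\H$ is finite, and
\begin{equation}
\label{size}
\sup_{z\in\A}\|z\|_\H\le c\big(1+\|f\|_{-1}\big)^{2/(2-\alpha)}.
\end{equation}
If $f\in L^2(\Omega)$, then $\A$ is bounded in $\H^1$.
\end{theorem}

For the flux \eqref{BBM}, the exponent in \eqref{size} is $\frac76$.

\subsection{An energy functional}
By \eqref{W2}, the work of a constant force is a time derivative, up to a term controlled by the memory.
We accordingly define
$$\Lambda=E-2\l f,W\r+c_0\|f\|_{-1}^2.$$
In view of \eqref{W1}, we can fix $c_0$ in such a way that
\begin{equation}
\label{La1}
\tfrac12E\le\Lambda\le2E+c\|f\|_{-1}^2.
\end{equation}
Inserting \eqref{W2} into \eqref{EN}, we also have
\begin{equation}
\label{La2}
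\Lambda(b)+\frac\delta2\int_a^b\|\eta^t\|_\M^2\d t\le\Lambda(a)+c(b-a)\|f\|_{-1}^2.
\end{equation}

\subsection{Proof of Theorem \ref{ATT}}
Lemma~\ref{FAM} applies in particular to $\Phi=0$ and $f=0$.
Together with \eqref{EN}, it gives $E(1)\le c\,[E(0)-E(1)]$ for the linear problem.
Hence $\e^{\LL}$ is a strict contraction, and for some $\omega_0>0$
\begin{equation}
\label{exp}
\|\e^{t\LL}z\|_\H\le c\,\e^{-\omega_0t}\|z\|_\H.
\end{equation}
We will also use that the embedding $V\subset L^4(\Omega)$ is compact, and that
\begin{equation}
\label{lip}
\|\F(u_1)-\F(u_2)\|_1\le\|\Phi(u_1)-\Phi(u_2)\|\le C\|u_1-u_2\|_{L^4}
\end{equation}
on every bounded subset of $V$, with $C$ depending on the subset.

\subsection*{Step I. Existence}
Let $\B$ be an absorbing ball. By Theorem~\ref{DISS}, the orbits starting from $\B$ stay in a bounded set.
By \eqref{lip}, along these orbits $(\F(u),0)$ takes values in a compact set $\K\subset\H$, which we may suppose to contain zero.
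The Duhamel formula shows that, for $z\in\B$, the difference $S(t)z-\e^{t\LL}z$ belongs to
$$\K_\star=\bigg\{\int_0^\infty\e^{y\LL}\xi(y)\d y:\ \xi:\R^+\to\K\text{ measurable}\bigg\}.$$
This set is totally bounded. Indeed, the integrals over $(b,\infty)$ are uniformly small for large $b$, by \eqref{exp}.
The mean values over $(0,b)$ lie in the closed convex hull of $\bigcup_{y\le b}\e^{y\LL}\K$, which is compact.
So the closure of $\K_\star$ is a compact set attracting all bounded sets.
A semigroup of continuous maps with such a set has a global attractor (see e.g.\ \cite{TEM}).

\subsection*{Step II. Dimension}
Let $z_1,z_2\in\A$, and let $u_1,u_2$ be the first components of their orbits.
By \eqref{exp}-\eqref{lip}, we can fix $t_\star>0$ such that
\begin{equation}
\label{qs}
\|S(t_\star)z_1-S(t_\star)z_2\|_\H\le\tfrac14\|z_1-z_2\|_\H+C\max_{[0,t_\star]}\|u_1-u_2\|_{L^4}.
\end{equation}
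By the Gronwall lemma and \eqref{ODE}, the map $z\mapsto u$ is Lipschitz from $\A$ into $C^1([0,t_\star];V)$.
The latter space is compactly embedded into $C([0,t_\star];L^4(\Omega))$.
Consequently, there is an integer $N_\star$ with the following property, for all $\varrho>0$.
Any subset of $\A$ of diameter at most $\varrho$ splits into at most $N_\star$ pieces,
on each of which the last term of \eqref{qs} is at most $\varrho/4$.
The image of each piece under $S(t_\star)$ has diameter at most $\varrho/2$.
By invariance, $\A$ is covered by $N_\star^j$ sets of diameter at most $2^{-j}\operatorname{diam}\A$, for every $j$.
Its fractal dimension is thus at most $\log_2N_\star$.

\subsection*{Step III. Size}
Let $z_1$ maximize the continuous functional $\Lambda$ on $\A$, and write $z_1=S(1)z_0$ with $z_0\in\A$.
Along the orbit of $z_0$ we have $\Lambda(1)\ge\Lambda(0)$, so \eqref{La2} gives
$$\int_0^1\|\eta^t\|_\M^2\d t\le c\|f\|_{-1}^2.$$
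By Theorem~\ref{OBS}, the point $z_1$ obeys the bound in \eqref{size}.
By maximality and \eqref{La1}, so does every point of $\A$.

\subsection*{Step IV. Regularity}
The operator $A^{-1/2}$, acting on both components, is an isomorphism of $\H$ onto $\H^1$ commuting with $\e^{t\LL}$.
Hence \eqref{exp} holds in $\H^1$ too.
Every $z\in\A$ is the value at $t=0$ of a complete orbit contained in $\A$, and so
$$z=\int_0^\infty\e^{y\LL}\big(\F(u(-y)),0\big)\d y.$$
If $f\in L^2(\Omega)$, then $\F(u)=B^{-1}[f-\Phi'(u)u_x]$ is bounded in $D(A)$, uniformly on $\A$.
The last assertion follows.
\qed

\section{Two Examples}
\label{SOpt}

\noindent
Here $\Phi$ is the flux \eqref{BBM}. In both examples we prescribe $u$ for all $t\in\R$,
put $\eta^t(s)=\int_0^su(t-y)\d y$, and define $f$ by the first equation of \eqref{SYS}.
Observe that $(1+s)^2\mu(s)$ is summable, by \eqref{mu}.

\subsection{Optimality of the exponent}
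The first example is a modulated wave train, in the spirit of Whitham~\cite{WHI}, joined to two stationary boundary layers.

\begin{proposition}
\label{SHARP}
For every large $\lambda$, there are a time-periodic force $f$ and a time-periodic solution $z=(u,\eta)$ such that
$$\sup_{t\in\R}\big(\|f(t)\|_{-1}+\|\eta^t\|_\M\big)\le c\lambda^6,\qquad
\max_{t\in\R}\|z(t)\|_\H\ge\frac{\lambda^7}c.$$
In particular, the exponent $2-\alpha=\frac{12}7$ in Theorem~\ref{OBS} cannot be increased.
\end{proposition}

\begin{proof}
For $|a|$ small, the solution $Y_a$ of
$$Y''+Y+\tfrac a2Y^2=0,\qquad Y(0)=1,\quad Y'(0)=0,$$
is periodic, and its period $\Pi(a)$ is a smooth function of $a$.
Thus $U(a,\theta)=1+aY_a(\Pi(a)\theta)$ is smooth, has period $1$ in $\theta$, and solves
$$U_{\theta\theta}=\tfrac12\Pi(a)^2(1-U^2).$$
Fix a small nonzero $a\in C_c^\infty(\Omega)$, and let $\Theta$ be a primitive of $\Pi(a(x))^{-2}$. Define
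$$u(x,t)=\zeta(x)\Big[\lambda^4U\big(a(x),\lambda^3\Theta(x)-\lambda t\big)-1\Big],$$
where $\zeta(x)=\min\{1,\lambda^4x,\lambda^4(\ell-x)\}$, and consider the remainder
$$\mathcal R=\tfrac12(1+u)^2-\tfrac12\lambda^8-u_{xt}.$$

For large $\lambda$, the set $\{\zeta<1\}$ has measure $2\lambda^{-4}$ and does not meet the support of $a$.
There $u=\zeta(\lambda^4-1)$ is independent of time, and $|u_x|+|\mathcal R|\le c\lambda^8$.
Both $u_x$ and $\mathcal R$ have therefore $L^2$-norm at most $c\lambda^6$ on this set.

On $\{\zeta=1\}$ we have $u_t=-\lambda^5U_\theta$, and
$$u_{xt}=-\lambda^8\Theta'U_{\theta\theta}+O(\lambda^5)=\tfrac12\lambda^8(U^2-1)+O(\lambda^5).$$
Hence $\mathcal R=O(\lambda^5)$. On the same set,
\begin{equation}
\label{ux}
u_x=\lambda^7\Theta'U_\theta+O(\lambda^4)=-\lambda^2\Theta'u_t+O(\lambda^4).
\end{equation}
Since $u=O(\lambda^4)$, an integration in time gives $|\eta_x^t(s)|\le c\lambda^6(1+s)$ there.

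Altogether, $\|\eta^t\|_\M+\|\mathcal R\|+\|u_t\|\le c\lambda^6$.
As $f=u_t+(\mathcal R-w_x)_x$, the first claim follows.
By \eqref{ux}, the mean of $\|u_x\|^2$ over a period is at least $\lambda^{14}/c$, which proves the second.
\end{proof}

\subsection{The role of the boundary conditions}
On the circle $\R/2\pi\mathbb Z$, in the class of functions with zero mean,
the energy inequality \eqref{EN} is unchanged. Nevertheless, Theorem~\ref{DISS} fails.

\begin{proposition}
With periodic boundary conditions, there are a force $f$, bounded in $(x,t)$, and a solution $u$,
both of zero spatial mean, such that $\|u(t)\|\ge t/c$ for all $t\ge0$.
\end{proposition}

\begin{proof}
We accelerate a cnoidal wave. For $\rho\in(0,1)$, set
$$\varphi_\rho(x)=24\sum_{j\ge1}\frac{j\rho^j}{1-\rho^{2j}}\cos jx,\qquad
b(\rho)=1-24\sum_{j\ge1}\frac{j\rho^{2j}}{1-\rho^{2j}}.$$
Let $\wp$ be the Weierstrass function with half-periods $\pi$ and ${\rm i}\log(1/\rho)$.
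Its Fourier expansion \cite[\S23.8]{NIST} gives $\varphi_\rho(x)=-12\wp(x+{\rm i}\log(1/\rho))-b(\rho)$.
Since $\wp''-6\wp^2$ is constant,
\begin{equation}
\label{cn}
\varphi_\rho'''+b(\rho)\varphi_\rho'+\varphi_\rho\varphi_\rho'=0.
\end{equation}
The map $b$ is a diffeomorphism of $(0,1)$ onto $(-\infty,1)$.
For $\eps\in[0,1]$, let $U(\eps,\cdot)=\varphi_\rho$, where $b(\rho)=\eps-1$.
Then $U$ is smooth and has zero mean in $x$, and $\|U(\eps,\cdot)\|$ is bounded away from zero. Put
$$v(t)=\sqrt{1+t^2},\qquad u(x,t)=v(t)\,U\bigg(\frac1{v(t)},\,x-\int_0^tv(y)\d y\bigg).$$
By \eqref{cn},
$$u_t-u_{txx}+u_x+uu_x=v'(I-\partial_{xx})\big(U-v^{-1}U_\eps\big),$$
and the right-hand side is bounded. Moreover,
$$u_{xx}=-\frac{{\rm d}}{{\rm d}t}U_x-\frac{v'}{v^2}U_{x\eps},$$
so that $|\eta_{xx}^t(s)|\le c(1+s)$. The memory term is thus bounded as well, and so is $f$.
Finally, $\|u(t)\|\ge v(t)/c$.
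\end{proof}

\begin{remark}
Some questions are not decided here.
For time-dependent forces and the flux \eqref{BBM}, the optimal power of $\|f\|_{\rm tb}$ in the absorbing radius
lies between $\frac76$ and $\frac75$, by Proposition~\ref{SHARP} and Theorem~\ref{DISS}.
We make no claim about time-independent forces on the circle, nor about fluxes unbounded on both sides, such as $u^3$.
\end{remark}

\section{Higher Dimensions}
\label{SHigh}

\noindent
Finally, let $\Omega\subset\R^n$, with $n=2$ or $n=3$, be a smooth bounded domain. We consider
\begin{equation}
\label{HD}
u_t-\Delta u_t+\partial_{x_1}\big(u+\tfrac12u^2\big)-\int_0^\infty g(s)\Delta u(t-s)\d s=f,
\qquad u_{|\partial\Omega}=0.
\end{equation}
The spaces are defined as before, with $\nabla$ in place of $\partial_x$ and $A=-\Delta$.
The embedding $V\subset L^4(\Omega)$ is still compact.
Hence \S\ref{SDyn} remains valid, and so do \eqref{La1}, \eqref{La2} and \eqref{lip}.
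The pointwise argument of \S\ref{SObs} is no longer available,
but an integrated version of it suffices for constant forces.

\begin{theorem}
For every time-independent $f\in H^{-1}(\Omega)$, the semigroup generated by \eqref{HD}
has a global attractor of finite fractal dimension in $\H$.
\end{theorem}

\begin{proof}
We work on $[0,1]$, with $\Sigma$ as in \S\ref{SObs}, and fix a nonzero $\chi\in C_c^\infty(0,1)$ with values in $[0,1]$.

\subsection*{Step I}
By \eqref{W2},
$$\int_0^1\chi\|u\|_1^2\d t=\int_0^1\big[\l u,\chi W_0-\chi'W\r_1-\chi\l u_t,W\r_1\big]\d t.$$
The equation gives $\|u_t\|_1\le c\sqrt E+\|f\|_{-1}+\|u\|_{L^4}^2$. Using \eqref{W1}, we deduce
\begin{equation}
\label{H1}
\int_0^1\chi E\d t\le c\Sigma+c\sqrt\Sigma\bigg(\max_{[0,1]}E+\int_0^1\chi\|u\|_{L^4}^4\d t\bigg)^{1/2}.
\end{equation}
For the linear semigroup $\e^{t\LL}$ the last integral is absent.
In that case \eqref{EN} and \eqref{H1} imply $E(1)^2\le cE(0)[E(0)-E(1)]$, so \eqref{exp} holds again.

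\subsection*{Step II}
For $d\in(0,1]$, let
$$\phi(x)=x_1\min\{1,\operatorname{dist}(x,\partial\Omega)/d\}.$$
Then $\|\phi\|_1\le c/\sqrt d$. We have $\partial_{x_1}\phi=1$ outside the boundary layer of width $d$,
and $|\partial_{x_1}\phi|\le c/d$ inside. By the Hardy inequality, the integral of $u^2$ over the layer is at most $cd^2\|u\|_1^2$.
Therefore
$$\int_\Omega u^2\partial_{x_1}\phi\d x\ge\|u\|^2-c\,dE.$$
We test \eqref{HD} with $\chi\phi$. After inserting \eqref{W2} and integrating by parts in time,
all terms but the quadratic one are bounded by $c\|\phi\|_1\sqrt\Sigma$. Thus
\begin{equation}
\label{H2}
\int_0^1\chi\|u\|^2\d t\le c\,d\max_{[0,1]}E+c\sqrt{\Sigma/d}.
\end{equation}

\subsection*{Step III}
Let $L=\Lambda(0)$. We claim that, for some $\eps\in(0,1)$ independent of the solution,
\begin{equation}
\label{claim}
\eps L^{2/7}\ge1+\|f\|_{-1}^2\quad\Longrightarrow\quad\Lambda(1)\le L-\eps L^{2/7}.
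\end{equation}
Suppose that the first inequality holds and the second fails.
Then $L\ge1$, and \eqref{La2} gives $\Sigma\le c\eps L^{2/7}$, as well as $|\Lambda-L|\le c\eps L$ on $[0,1]$.
For small $\eps$, we infer from \eqref{La1} that $L/4\le E\le4L$ on $[0,1]$.
With $d=L^{-4/7}$, the right-hand side of \eqref{H2} is at most $cL^{3/7}$.
Since $\|u\|_{L^4}^4\le c\|u\|\|u\|_1^3$,
$$\int_0^1\chi\|u\|_{L^4}^4\d t\le cL^{3/14}L^{3/2}=cL^{12/7}.$$
Now \eqref{H1} yields $L\le c\sqrt\eps\,L$, which is impossible if $\eps$ is small enough. This proves \eqref{claim}.

\smallskip
By \eqref{claim}, above a fixed level $\Lambda$ drops by at least $1$ in each unit of time.
By \eqref{La2}, it never grows by more than $c\|f\|_{-1}^2$ within a unit of time.
Hence the orbits of bounded sets are bounded, and there is a bounded absorbing set.
Steps I and II of the proof of Theorem~\ref{ATT} use only these facts, together with \eqref{exp}-\eqref{lip},
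and they provide the attractor and the bound on its dimension.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBM} T.B. Benjamin, J.L. Bona and J.J. Mahony,
{\it Model equations for long waves in nonlinear dispersive systems},
Philos. Trans. Roy. Soc. London Ser. A {\bf 272} (1972), 47--78.

\bibitem{CKP} A.O. \c{C}elebi, V.K. Kalantarov and M. Polat,
{\it Attractors for the generalized Benjamin--Bona--Mahony equation},
J. Differential Equations {\bf 157} (1999), 439--451.

\bibitem{CCP} V.V. Chepyzhov, M. Conti and V. Pata,
{\it Averaging of equations of viscoelasticity with singularly oscillating external forces},
J. Math. Pures Appl. {\bf 108} (2017), 841--868.

\bibitem{CL} I. Chueshov and I. Lasiecka,
{\it Long-time behavior of second order evolution equations with nonlinear damping},
Mem. Amer. Math. Soc. {\bf 195} (2008), no.~912.

\bibitem{CE} A. Constantin and J. Escher,
{\it Wave breaking for nonlinear nonlocal shallow water equations},
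Acta Math. {\bf 181} (1998), 229--243.

\bibitem{DAF} C.M. Dafermos,
{\it Asymptotic stability in viscoelasticity},
Arch. Rational Mech. Anal. {\bf 37} (1970), 297--308.

\bibitem{DGMP} F. Dell'Oro, O. Goubet, Y. Mammeri and V. Pata,
{\it Global attractors for the Benjamin--Bona--Mahony equation with memory},
Indiana Univ. Math. J. {\bf 69} (2020), 749--783.

\bibitem{DM} F. Dell'Oro and Y. Mammeri,
{\it Benjamin--Bona--Mahony equations with memory and Rayleigh friction},
Appl. Math. Optim. {\bf 83} (2021), 813--831.

\bibitem{DMP} F. Dell'Oro, Y. Mammeri and V. Pata,
{\it The Benjamin--Bona--Mahony equation with dissipative memory},
NoDEA Nonlinear Differential Equations Appl. {\bf 22} (2015), 899--910.

\bibitem{DGPT} F. Di Plinio, A. Giorgini, V. Pata and R. Temam,
{\it Navier--Stokes--Voigt equations with memory in 3D lacking instantaneous kinematic viscosity},
J. Nonlinear Sci. {\bf 28} (2018), 653--686.

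\bibitem{GPZ} S. Gatti, V. Pata and S. Zelik,
{\it A Gronwall-type lemma with parameter and dissipative estimates for PDEs},
Nonlinear Anal. {\bf 70} (2009), 2337--2343.

\bibitem{GG} M. Giaquinta and E. Giusti,
{\it On the regularity of the minima of variational integrals},
Acta Math. {\bf 148} (1982), 31--46.

\bibitem{NAK} M. Nakao,
{\it Asymptotic stability of the bounded or almost periodic solution of the wave equation with nonlinear dissipative term},
J. Math. Anal. Appl. {\bf 58} (1977), 336--343.

\bibitem{NIST} F.W.J. Olver, D.W. Lozier, R.F. Boisvert and C.W. Clark (eds.),
{\it NIST Handbook of Mathematical Functions},
Cambridge University Press, Cambridge, 2010.

\bibitem{PAT} V. Pata,
{\it Uniform estimates of Gronwall type},
J. Math. Anal. Appl. {\bf 373} (2011), 264--270.

\bibitem{TEM} R. Temam,
{\it Infinite-Dimensional Dynamical Systems in Mechanics and Physics},
2nd ed., Springer, New York, 1997.

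\bibitem{WHI} G.B. Whitham,
{\it Linear and Nonlinear Waves},
Wiley, New York, 1974.

\end{thebibliography}

\end{document}
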